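\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,inner=3cm,outer=3cm,top=3.3cm,bottom=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Km}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\V}{V}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\capa}{cap}

\title[Pl\"ucker-type inequalities and mixed difference bodies]
{Pl\"ucker-type inequalities for mixed volumes and the mixed difference body conjecture}
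\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The mixed difference body conjecture predicts that replacing each of $d$ convex bodies $K_i\subset\R^d$ with $K_i-K_i$ multiplies their mixed volume by at most $\binom{2d}{d}$. We prove the conjecture in dimensions four and five. In every dimension we prove it up to the factor $\frac58\sqrt d$, which determines the exponential growth of the optimal constant. A stronger, termwise form of the conjecture says that reflecting $k$ of the bodies multiplies the mixed volume by at most $\binom dk$. We prove this sharp bound for $k\le 2$ in all dimensions, and for every $k$ in all sufficiently large dimensions. The proofs rest on Pl\"ucker-type inequalities for $2d$ bodies in $\R^d$. As an application, we bound the number of solutions of a sparse polynomial system after the variables are inverted in some of its equations.
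\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\R^d$ be a convex body, that is, a nonempty compact convex set, and let $DK:=K+(-K)$ be its difference body. The inequality of Rogers and Shephard \cite{RS57} states that
\begin{equation}\label{e:RS}
\Vol_d(DK)\le\binom{2d}{d}\Vol_d(K),
\end{equation}
with equality for simplices. The left-hand side expands into mixed volumes of $K$ and $-K$. In 1938 Godbersen \cite{God38} conjectured that simplices are extremal for each term:
\begin{equation}\label{e:God}
\V(-K[k],K[d-k])\le\binom dk\Vol_d(K).
\end{equation}
Here $K[k]$ stands for $k$ copies of $K$. After a number of partial results, such as \cite{AEFO15,ASS23}, this was recently proved by Kotrbat\'y and Mouamine \cite{KM26}. A higher-order extension is given in \cite{FKMW26}.

Both inequalities concern a single body. The problem we consider is whether they survive polarization. The \emph{mixed difference body conjecture}, which is usually traced to Godbersen (see \cite{God38,Sch00} and the notes to \cite[Sec 10.1]{Sch14}), asserts that
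\begin{equation}\label{e:MD}\tag{MD}
\V(DK_1,\dots,DK_d)\le\binom{2d}{d}\V(K_1,\dots,K_d)
\end{equation}
for any $d$ convex bodies in $\R^d$. Its termwise form is the \emph{mixed Godbersen inequality}
\begin{equation}\label{e:MG}\tag{MG}
\V(-K_1,\dots,-K_k,K_{k+1},\dots,K_d)\le\binom dk\V(K_1,\dots,K_d).
\end{equation}
Since $\sum_k\binom dk^2=\binom{2d}d$, the inequalities \eqref{e:MG} for $0\le k\le d$ imply \eqref{e:MD}.

A body with centroid at the origin satisfies $-K\subseteq dK$. This gives \eqref{e:MG} for $k=1$ and $k=d-1$, and hence both statements for $d\le3$. For other $k$ it only gives the constant $d^k$. To our knowledge, \eqref{e:MD} has been open for general bodies in every dimension $d\ge4$. The difficulty is that an inequality between two volume polynomials need not hold between their coefficients. One can pass from \eqref{e:RS} to the coefficients by the van der Waerden-type inequality of Gurvits \cite{Gur09a}, but this costs a factor $d^d/d!$ and leads to a constant of order $(4e)^d$.

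Our main tool resembles an inequality of Averkov and Soprunov \cite{AS23}. They showed that any four planar convex bodies satisfy
\begin{equation}\label{e:AS}
\V(K_1,K_2)\V(K_3,K_4)\le \V(K_1,K_3)\V(K_2,K_4)+\V(K_1,K_4)\V(K_2,K_3).
\end{equation}
This inequality is modelled on the Pl\"ucker relation. Unlike the Aleksandrov-Fenchel inequality, it is Minkowski-linear in every body, so the bodies can be chosen and rescaled independently. We use inequalities of the same shape in $\R^d$. They bound the left-hand side of \eqref{e:MG} in terms of $d$ auxiliary bodies, and the main task is to choose these bodies well.

The results of the paper are as follows.
\begin{enumerate}
\item We prove \eqref{e:MG} for $k\le2$ and $k\ge d-2$ in every dimension. This settles the mixed difference body conjecture, together with its termwise form, for $d=4$ and $d=5$.
\item We prove \eqref{e:MD} in every dimension $d\ge 3$ with $\binom{2d}d$ replaced by $\frac5{16}4^d$. The loss is less than a factor $\sqrt d$, in place of an exponential one.
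\item For every $k$ we prove \eqref{e:MG}, with its sharp constant, in all but finitely many dimensions. For all $k$ and $d$ we prove it with the constant $d^k/k!$.
\item We interpret these bounds in terms of sparse polynomial systems and tropical hypersurfaces.
\end{enumerate}

We do not prove the conjecture in full. Whether the remaining factor in (2) can be removed for $d\ge6$ is open, and the first case of \eqref{e:MG} that we leave undecided is $d=6$, $k=3$.

\section{Preliminaries}

In this section we fix notation and collect the facts about mixed volumes that we need.

We write $[d]=\{1,\dots,d\}$ and let $\Km_d$ be the set of convex bodies in $\R^d$. For a tuple $A=(A_1,\dots,A_d)$ and $S\subseteq[d]$ we put $A_S=(A_i:i\in S)$ and $S^c=[d]\setminus S$. The tuple of reflected bodies is $-A$.

The mixed volume $\V$ is normalized by $\V(K[d])=\Vol_d(K)$. It is symmetric, non-negative, continuous, translation invariant, monotone, and Minkowski-linear in each entry. It is positive on full-dimensional bodies, and a linear map $\phi$ applied to all entries multiplies it by $|\det\phi|$, see \cite[Sec 5.1]{Sch14}. In particular,
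\begin{equation}\label{e:flip}
\V(-A_S,A_{S^c})=\V(A_S,-A_{S^c}).
\end{equation}
For any tuple $\cC$ of $d-2$ bodies we have the Aleksandrov-Fenchel inequality \cite[Th 7.3.1]{Sch14}
\begin{equation}\label{e:AF}\tag{AF}
\V(K,L,\cC)^2\ge\V(K,K,\cC)\V(L,L,\cC).
\end{equation}

We will also work in $\R^{2d}=\R^d\times\R^d$. To avoid constants, we write $\MV=n!\,\V$ for the normalized mixed volume in $\R^n$, for any $n$. For $K\in\Km_d$ put
$$K'=K\times\{0\},\qquad K''=\{0\}\times K,\qquad K^\Delta=\{(x,x):x\in K\}.$$
Let $\pi$ be the projection of $\R^{2d}$ onto its second factor. The following is a special case of \cite[Th 5.3.1]{Sch14}.

\begin{lem}\label{L:product}
For $B_1,\dots,B_d\in\Km_d$ and $C_1,\dots,C_d\in\Km_{2d}$ we have
$$\MV(B_1',\dots,B_d',C_1,\dots,C_d)=\MV(B_1,\dots,B_d)\MV(\pi C_1,\dots,\pi C_d).$$
\end{lem}

Consequently, for $B_1,\dots,B_{2d}\in\Km_d$,
\begin{equation}\label{e:split}
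\MV(B_1',\dots,B_j',B_{j+1}'',\dots,B_{2d}'')=
\begin{cases}\MV(B_1,\dots,B_d)\MV(B_{d+1},\dots,B_{2d})&\text{if } j=d,\\ 0&\text{otherwise.}\end{cases}
\end{equation}

\begin{ex}\label{Ex:simplex}
A $d$-simplex $T$ satisfies $\V(-T[k],T[d-k])=\binom dk\Vol_d(T)$, see \cite[Sec 10.1]{Sch14}. Hence the constants in \eqref{e:MG} and \eqref{e:MD} cannot be lowered.
\end{ex}

In Section~\ref{S:fixed} we take limits of mixed volumes as the dimension grows. For this we use the multilinear version of the Lorentzian polynomials of \cite{BH20}.

\begin{defn}
A symmetric $k$-linear form $y$ on $\R^n$ is \emph{Lorentzian} if it is non-negative on vectors from $\R^n_{\ge0}$ and, when $k\ge2$,
$$y(u,v,w_3,\dots,w_k)^2\ge y(u,u,w_3,\dots,w_k)\,y(v,v,w_3,\dots,w_k)$$
for all $u,v,w_3,\dots,w_k\in\R^n_{\ge0}$. The numbers $y(e_{i_1},\dots,e_{i_k})$ are the \emph{entries} of $y$.
\end{defn}

\begin{ex}\label{Ex:form}
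Let $K_1,\dots,K_k\in\Km_d$ and let $L$ be a tuple of $d-k$ bodies. By \eqref{e:AF}, the form on $\R^k$ with entries $\V(K_{i_1},\dots,K_{i_k},L)$ is Lorentzian.
\end{ex}

The usual consequences of \eqref{e:AF} remain valid for such forms.

\begin{lem}\label{L:lor}
Let $y$ be a Lorentzian $k$-linear form on $\R^n$, with $k\ge2$.
\begin{itemize}
\item[(a)] Let $u,v\in\R^n_{\ge0}$ and $c_j=y(v[j],u[k-j])$. If $c_0>0$ then $c_j\le c_0(c_1/c_0)^j$ for $1\le j\le k$.
\item[(b)] For $v_1,\dots,v_k\in\R^n_{\ge0}$ we have $y(v_1,\dots,v_k)^k\ge\prod_i y(v_i[k])$.
\item[(c)] Let $x\in\R^n$, $u\in\R^n_{>0}$, and let $w$ be a tuple of $k-2$ vectors in $\R^n_{\ge0}$. Then $y(x,x,w)\,y(u,u,w)\le y(x,u,w)^2$.
\end{itemize}
\end{lem}

\begin{proof}
In (a) and (b) we may assume that $y\ne0$ and, by continuity, that all vectors have positive coordinates. Then $(c_j)$ is positive and log-concave. This gives (a), and also $y(u[k-1],v)^k\ge y(u[k])^{k-1}y(v[k])$. By induction on $k$ we have $y(v_1,\dots,v_k)^{k-1}\ge\prod_{i<k}y(v_i[k-1],v_k)$, and the last two inequalities imply (b). In (c), the difference of the two sides is unchanged when $x$ is replaced with $x+tu$, and this vector is non-negative for large $t$.
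\end{proof}

\section{Statements of main results}

We begin with the inequalities on which all the proofs are based.

\begin{prop}[Pl\"ucker-type inequalities]\label{P:PT}
Let $A\in\Km_d^{\,d}$, $K\in\Km_d^{\,k}$, and $L\in\Km_d^{\,d-k}$. Then
\begin{equation}\label{e:PT}\tag{PT}
\V(A)\V(-K,L)\le\sum_{S\subseteq[d],\ |S|=k}\V(K,A_{S^c})\V(A_S,L).
\end{equation}
\end{prop}

For $d=2$ and $k=1$ this is \eqref{e:AS}, except that one body is reflected on the left-hand side. This reflection is what makes \eqref{e:PT} useful for our problem. When all $2d$ bodies coincide, \eqref{e:PT} is the inequality \eqref{e:God} of \cite{KM26}. More generally, when $K_1=\dots=K_k$, the choice $A_i=K_1$ gives \eqref{e:MG} at once. When the $K_i$ are distinct there is no such evident choice, because the right-hand side contains mixed volumes with repeated bodies, and these do not occur in \eqref{e:MG}.

Our first main result is the following.

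\begin{thm}\label{T:two}
The inequality \eqref{e:MG} holds whenever one of the tuples $(K_1,\dots,K_k)$ and $(K_{k+1},\dots,K_d)$ contains at most two distinct bodies. In particular, it holds for $k\le2$ and for $k\ge d-2$. Consequently, \eqref{e:MD} holds for all $d\le5$.
\end{thm}

The second result applies in every dimension.

\begin{thm}\label{T:all}
For $d\ge3$ and any $K_1,\dots,K_d\in\Km_d$ we have
$$\V(DK_1,\dots,DK_d)\le\tfrac5{16}\,4^d\,\V(K_1,\dots,K_d).$$
\end{thm}

Let $\gamma_d$ be the smallest constant that can replace $\binom{2d}d$ in \eqref{e:MD}. Since $\binom{2d}d\ge4^d/(2\sqrt d)$, Theorem~\ref{T:all} and Example~\ref{Ex:simplex} show that
$$\binom{2d}d\le\gamma_d\le\tfrac58\sqrt d\,\binom{2d}d\quad\text{for }d\ge3,\qquad\text{and so}\qquad\lim_{d\to\infty}\gamma_d^{1/d}=4.$$

The third result concerns a fixed number of reflected bodies.

\begin{thm}\label{T:fixed}
For every $k\ge1$ there exists $d_0(k)$ such that \eqref{e:MG} holds for all $d\ge d_0(k)$ and all $K_1,\dots,K_d\in\Km_d$. Moreover, for all $d\ge k$,
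$$\V(-K_1,\dots,-K_k,K_{k+1},\dots,K_d)\le\frac{d^k}{k!}\V(K_1,\dots,K_d).$$
\end{thm}

The proofs go as follows. In Section~\ref{S:PT} we prove \eqref{e:PT} and then take for $A$ a tuple of largest mixed volume formed from $K_1,\dots,K_k$. This removes the first factors from \eqref{e:PT}, while we are still free to rescale the $K_i$. For two bodies, a suitable rescaling bounds each of the remaining terms separately, which gives Theorem~\ref{T:two} in Section~\ref{S:two}. For more bodies we bound the terms on average, using a stability version of the van der Waerden inequality. This is done in Section~\ref{S:fixed}. Theorem~\ref{T:all} is proved in Section~\ref{S:all} with a different choice of $A$, and uses the symmetry between the two factors of $\R^{2d}$.

\section{Pl\"ucker-type inequalities for $2d$ convex bodies in $\R^d$}\label{S:PT}

\subsection{The case of segments}
This case is not needed later, but it shows where \eqref{e:PT} comes from. Let the bodies in $A$, $K$, $L$ be segments whose direction vectors form the tuples $a$, $u$, $v$. The Grassmann-Pl\"ucker relation reads
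$$\det(a)\det(u,v)=\sum_{|S|=k}\pm\det(u,a_{S^c})\det(a_S,v).$$
The normalized mixed volume of $d$ segments is the absolute value of the determinant of their direction vectors. Hence \eqref{e:PT} follows from the triangle inequality.

\subsection{The general case}
The proof of \eqref{e:AS} in \cite{AS23} decomposes polygons into segments and triangles, which has no counterpart for $d\ge3$. We compare a diagonal with a product instead. We claim no novelty for this device. Passing to a product body goes back to Rogers and Shephard \cite{RS58}, and the reader should compare \cite{KM26,FKMW26}. Closely related quadratic inequalities are the reverse Khovanskii-Teissier inequalities \cite{LX17}; see also \cite{HMWX26}.

\begin{lem}\label{L:diag}
Let $\delta:\R^{2d}\to\R^d$ be the map $\delta(x_1,x_2)=x_2-x_1$. For $A\in\Km_d^{\,d}$ and $C_1,\dots,C_d\in\Km_{2d}$ we have
$$\MV(A)\MV(\delta C_1,\dots,\delta C_d)\le\MV(A_1'+A_1'',\dots,A_d'+A_d'',C_1,\dots,C_d).$$
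\end{lem}

\begin{proof}
The map $\phi(x_1,x_2)=(x_1,x_2-x_1)$ has determinant one, sends $A_i^\Delta$ to $A_i'$, and satisfies $\pi\circ\phi=\delta$. By Lemma~\ref{L:product}, the left-hand side equals $\MV(A_1^\Delta,\dots,A_d^\Delta,C_1,\dots,C_d)$. The claim follows by monotonicity, since $A_i^\Delta\subseteq A_i'+A_i''$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:PT}]
Apply Lemma~\ref{L:diag} to the bodies $K_1',\dots,K_k',L_1'',\dots,L_{d-k}''$. Their images under $\delta$ form the tuple $(-K,L)$. Now expand the right-hand side by linearity. By \eqref{e:split}, a term can be non-zero only if the summand $A_i''$ is chosen for a set $S$ of exactly $k$ indices. This term equals $\MV(K,A_{S^c})\MV(A_S,L)$.
\end{proof}

\subsection{Choosing the auxiliary bodies}

\begin{prop}\label{P:choice}
Let $k\ge1$, let $K\in\Km_d^{\,k}$ consist of full-dimensional bodies, and let $L\in\Km_d^{\,d-k}$. Then there exist $A_1,\dots,A_d\in\{K_1,\dots,K_k\}$ such that
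$$\V(-K,L)\le\sum_{|S|=k}\V(A_S,L).$$
\end{prop}

\begin{proof}
Among the finitely many $d$-tuples with entries in $\{K_1,\dots,K_k\}$, let $A$ be one with the largest mixed volume. Then $\V(A)>0$. Each $(K,A_{S^c})$ is also such a tuple, so $\V(K,A_{S^c})\le\V(A)$. It remains to divide \eqref{e:PT} by $\V(A)$.
\end{proof}

Note that replacing $K_i$ with $\lambda_iK_i$, where $\lambda_i>0$, multiplies both sides of \eqref{e:MG} by the same number. The sum in Proposition~\ref{P:choice} does not transform in this way. Thus we may use the rescaling to make this sum small.

\section{Two reflected bodies and dimensions four and five}\label{S:two}

\begin{proof}[Proof of Theorem~\ref{T:two}]
The cases $k=0$ and $k=d$ are trivial. By \eqref{e:flip} we may assume that the reflected tuple is $K=(P[a],Q[k-a])$ for some $P,Q\in\Km_d$ and $0\le a\le k$. Let $L$ be the tuple of the remaining bodies. By continuity we may assume that all bodies are full-dimensional.

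By \eqref{e:AF}, the positive sequence $c_j=\V(P[j],Q[k-j],L)$, $0\le j\le k$, is log-concave. Taking a supporting line of $j\mapsto\log c_j$ at $j=a$, we find $t>0$ with $t^jc_j\le t^ac_a$ for all $j$. After replacing $P$ with $tP$ we may therefore assume that $c_j\le c_a$ for all $j$.

Now apply Proposition~\ref{P:choice}. Each of the $\binom dk$ terms $\V(A_S,L)$ equals some $c_j$. Hence
$$\V(-K,L)\le\binom dk c_a=\binom dk\V(K,L).$$

If $d\le5$ then every $k$ satisfies $k\le2$ or $k\ge d-2$. Therefore, for any $K\in\Km_d^{\,d}$,
$$\V(DK_1,\dots,DK_d)=\sum_{I\subseteq[d]}\V(-K_I,K_{I^c})\le\sum_{k=0}^d\binom dk^2\V(K)=\binom{2d}d\V(K),$$
which is \eqref{e:MD}.
\end{proof}

\section{Difference bodies in arbitrary dimension}\label{S:all}

In this section $K=(K_1,\dots,K_d)\in\Km_d^{\,d}$, and we take $A=K$. Put $Q_i=K_i'+K_i''=K_i\times K_i$. For $0\le j\le d$ define
$$M_j=\MV\big(Q_1[2],\dots,Q_j[2],K_{j+1}',K_{j+1}'',\dots,K_d',K_d''\big).$$
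By \eqref{e:split} we have $M_0=\MV(K)^2$. Since $\delta Q_i=DK_i$, Lemma~\ref{L:diag} gives
\begin{equation}\label{e:Md}
\MV(K)\MV(DK_1,\dots,DK_d)\le M_d.
\end{equation}
We compare $M_d$ with $M_0$ one body at a time.

\begin{lem}\label{L:step}
For $1\le j\le d$ we have $M_j\le4M_{j-1}$.
\end{lem}

\begin{proof}
Let $\cC$ consist of the $2d-2$ bodies in the definition of $M_j$ whose index is not $j$. Then $M_{j-1}=\MV(K_j',K_j'',\cC)$ and
$$M_j=\MV(K_j',K_j',\cC)+2M_{j-1}+\MV(K_j'',K_j'',\cC).$$
The map $(x_1,x_2)\mapsto(x_2,x_1)$ preserves each $Q_i$ and interchanges $K_i'$ with $K_i''$. So it permutes the entries of $\cC$, and the first and the last term above are equal. By \eqref{e:AF} in $\R^{2d}$, their product is at most $M_{j-1}^2$. Hence each of them is at most $M_{j-1}$.
\end{proof}

The first three steps can be done with a smaller loss.

\begin{lem}\label{L:three}
For $d\ge3$ we have $M_3\le20M_0$.
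\end{lem}

\begin{proof}
For $a+b+c=3$ put $v_{abc}=\MV(K_1[a],K_2[b],K_3[c],K_4,\dots,K_d)$. Expanding $Q_1,Q_2,Q_3$ and using \eqref{e:split}, we obtain
\begin{align*}
M_3&=\sum_{\substack{0\le a,b,c\le2\\a+b+c=3}}\binom2a\binom2b\binom2c\,v_{abc}\,v_{2-a,2-b,2-c}\\
&=8v_{111}^2+4\left(v_{210}v_{012}+v_{201}v_{021}+v_{120}v_{102}\right).
\end{align*}
By \eqref{e:AF}, each of the three products in parentheses is at most $v_{111}^2=M_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:all}]
By continuity we may assume that the $K_i$ are full-dimensional. The two lemmas give $M_d\le20\cdot4^{d-3}\MV(K)^2$. Substitute this in \eqref{e:Md} and divide by $\MV(K)$.
\end{proof}

\begin{rem}
The full conjecture cannot be deduced from \eqref{e:Md}. Let $K_i=[0,e_i]+[0,e_{i+1}]$, with indices modulo $d$. Then $\Vol_d(\sum t_iK_i)=\prod_i(t_i+t_{i+1})$, and $\Vol_{2d}(\sum t_iQ_i)$ is the square of this polynomial. Reading off coefficients, we find $\MV(K)=2$ and $M_d=2^d(2^d+2)$. Thus $M_d/M_0=4^{d-1}+2^{d-1}$, which exceeds $\binom{2d}d$ for $d\ge4$. For $d=4$ it equals $72$, whereas Theorem~\ref{T:two} gives the sharp constant $70$.
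\end{rem}

\section{A fixed number of reflected bodies}\label{S:fixed}

Throughout this section $y$ is a Lorentzian $k$-linear form on $\R^k$. We write $m=(1/k,\dots,1/k)$ and
$$y_*=y(e_1,\dots,e_k),\qquad \capa(y)=\inf_{z\in\R^k_{>0}}\frac{y(z[k])}{k^kz_1\cdots z_k}.$$
A point $z$ at which the infimum is attained is called a \emph{minimizer}. If $y\ne0$, the function
\begin{equation}\label{e:convex}
s\mapsto\log y(z[k])-(s_1+\dots+s_k),\qquad\text{where } z=(e^{s_1},\dots,e^{s_k}),
\end{equation}
is convex, since the polynomial $y(z[k])$ has non-negative coefficients. Differentiating, we see that $m$ is a minimizer if and only if $y(e_i,m[k-1])=y(m[k])$ for all $i$.

\subsection{The van der Waerden inequality}
The following inequality and its inductive proof are due to Gurvits \cite{Gur09a,Gur09b}. We include the proof because we need the case of equality.

\begin{prop}\label{P:vdW}
We have $y_*\ge\capa(y)$. If $y_*=\capa(y)>0$ then $y(u_1,\dots,u_k)=\ell(u_1)\cdots\ell(u_k)$ for a linear form $\ell$ with positive coefficients.
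\end{prop}

\begin{proof}
We use induction on $k$, the case $k=1$ being trivial. Let $k\ge2$ and let $\tilde y$ be the restriction of $y(\,\cdot\,,\dots,\,\cdot\,,e_k)$ to $\R^{k-1}$. It is Lorentzian and $\tilde y_*=y_*$. Fix $z\in\R^{k-1}_{>0}$ and put
$$c_j=y(e_k[j],z[k-j]),\qquad f(t)=y((z+te_k)[k])=\sum_j\binom kjc_jt^j.$$
We claim that
\begin{equation}\label{e:univ}
\inf_{t>0}\frac{f(t)}t\le\frac{k^k}{(k-1)^{k-1}}\,c_1.
\end{equation}
If $c_0=0$, the infimum is $kc_1$, so \eqref{e:univ} holds, and it is strict when $c_1>0$. If $c_0>0$ then $f(t)\le c_0(1+tc_1/c_0)^k$ by Lemma~\ref{L:lor}(a). For $c_1=0$ we let $t\to\infty$. For $c_1>0$ we take $t=t_0:=c_0/((k-1)c_1)$. This proves \eqref{e:univ}. As $c_1=\tilde y(z[k-1])$, dividing by $k^kz_1\cdots z_{k-1}$ gives $\capa(y)\le\capa(\tilde y)\le y_*$.

Now suppose $y_*=\capa(y)>0$. By induction, $\tilde y$ is a power of a linear form with positive coefficients, so it has a minimizer $z$. For this $z$ we have $c_1>0$ and equality in \eqref{e:univ}. Hence $c_0>0$, the point $z+t_0e_k$ is a minimizer for $y$, and $c_j=c_0(c_1/c_0)^j$ for all $j$. The same argument applies to every coordinate. Thus, for each $i$, we have $y(e_i[k])>0$, and there is a minimizer $z^{(i)}$ for which $y((z^{(i)}+te_i)[k])$ is the $k$-th power of an affine function of $t$.

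Since all monomials $z_i^k$ occur in $y(z[k])$, the function \eqref{e:convex} is strictly convex on every line not parallel to $m$. So the minimizer is unique up to a scalar. After rescaling the coordinates we may assume that it is $m$ and that $y(m[k])=1$. Then $y(e_i,m[k-1])=1$, which forces $y((m+te_i)[k])=(1+t)^k$. In particular, $y(e_i[k])=1$ for all $i$. By Lemma~\ref{L:lor}(b), all entries of $y$ are at least $1$. Their average is $y(m[k])=1$, so they all equal $1$.
\end{proof}

\subsection{Stability}
Let $k\ge2$, and let $\cN_k$ be the set of Lorentzian forms with $y(e_i,m[k-1])=1$ for all $i\in[k]$. For $y\in\cN_k$ we have $y(m[k])=1$ and $\capa(y)=1$, and hence $y_*\ge1$. The entries of $y$ lie in $[0,k^k]$, so $\cN_k$ is compact. Let $y^0\in\cN_k$ be the form with all entries equal to $1$. By Proposition~\ref{P:vdW}, it is the only element of $\cN_k$ with $y_*=1$. A \emph{probability vector} is a vector in $\R^k_{\ge0}$ with coordinate sum one.

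\begin{lem}\label{L:bounds}
Let $y\in\cN_k$.
\begin{itemize}
\item[(a)] For any probability vector $p$ we have $y(p[k])\le1$.
\item[(b)] If $p_1,\dots,p_k$ are the rows of a doubly stochastic matrix then $y(p_1,\dots,p_k)\ge1$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) is Lemma~\ref{L:lor}(a) with $u=m$ and $v=p$, as $c_0=c_1=1$. For (b), let $t\in\R^k_{>0}$ and $z=\sum_it_ip_i$. Using $\capa(y)=1$ and the inequality between weighted arithmetic and geometric means, we get
$$y(z[k])\ge k^k\prod_j\sum_it_ip_{ij}\ge k^k\prod_{i,j}t_i^{p_{ij}}=k^kt_1\cdots t_k.$$
Now apply Proposition~\ref{P:vdW} to the Lorentzian form with entries $y(p_{i_1},\dots,p_{i_k})$.
\end{proof}

The next proposition shows that the single entry $y_*$ controls all the others. It is essential for us that the bound is linear. The proof averages pairs of rows, as in Egorychev's solution of the van der Waerden problem \cite{Ego81}.

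\begin{prop}\label{P:stab}
There is a constant $C_k$ such that, for every $y\in\cN_k$, each entry of $y$ differs from $1$ by at most $C_k(y_*-1)$.
\end{prop}

\begin{proof}
Suppose not. Then there are $y_1,y_2,\ldots\in\cN_k$ for which the largest absolute value $\varepsilon_n$ of an entry of $y_n-y^0$ satisfies $\varepsilon_n>n((y_n)_*-1)\ge0$. As the $\varepsilon_n$ are bounded, $(y_n)_*\to1$. So every limit point of $(y_n)$ equals $y^0$, that is, $\varepsilon_n\to0$. Passing to a subsequence, we may assume that $(y_n-y^0)/\varepsilon_n$ converges to a symmetric $k$-linear form $\eta\ne0$.

Let $H\subset\R^k$ be the hyperplane of vectors with coordinate sum zero. For a matrix $P$ with rows $p_1,\dots,p_k$ write $\eta(P)=\eta(p_1,\dots,p_k)$. The form $\eta$ has the following properties.
\begin{itemize}
\item[(i)] $\eta(u,m[k-1])=0$ for all $u\in\R^k$.
\item[(ii)] $\eta(P)\ge0$ for every doubly stochastic $P$, with equality for the identity matrix.
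\item[(iii)] $\eta(v,v,w)\le0$ for $v\in H$ and every tuple $w$ of $k-2$ probability vectors.
\end{itemize}
Property (i) follows from the definition of $\cN_k$. Property (ii) follows from Lemma~\ref{L:bounds}(b) and the choice of $y_n$. To see (iii), note that $y^0$ vanishes when one of its arguments lies in $H$. By Lemma~\ref{L:lor}(c),
$$y_n(v,v,w)\,y_n(m,m,w)\le y_n(v,m,w)^2=O(\varepsilon_n^2).$$
Dividing by $\varepsilon_n$ and using $y_n(m,m,w)\to1$ gives (iii).

By \emph{mixing} two rows $p,q$ of a doubly stochastic matrix $P$ we mean replacing them with $\frac23p+\frac13q$ and $\frac13p+\frac23q$. The new matrix is doubly stochastic, and $\eta(P)$ changes by
\begin{equation}\label{e:mix}
\tfrac29\,\eta(p-q,p-q,w)\le0,
\end{equation}
where $w$ is the tuple of the other rows. By (ii), it follows that $\eta$ vanishes on every matrix obtained from the identity by a sequence of mixings.

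Let $P$ be obtained from the identity by mixing each pair of rows once, in any order. Mixing is an invertible row operation and keeps positive entries positive. Moreover, mixing rows $a$ and $b$ makes the entries $(a,b)$ and $(b,a)$ positive. So $P$ is invertible and all its entries are positive.

Take two rows $p,q$ of $P$ and put $v=p-q$. Mixing them once more shows that the expression \eqref{e:mix} is zero. Expand the vectors of $w$ in the standard basis. All coefficients are positive and, by (iii), all terms are non-positive. Hence
$$\eta(v,v,e_{i_3},\dots,e_{i_k})=0\quad\text{for all } i_3,\dots,i_k.$$
Each bilinear form $\eta(\,\cdot\,,\,\cdot\,,e_{i_3},\dots,e_{i_k})$ is negative semidefinite on $H$, so $v$ lies in the kernel of its restriction to $H$. Since $P$ is invertible, the differences of its rows span $H$. We conclude that $\eta$ vanishes whenever two of its arguments lie in $H$. As $\R^k=\R m\oplus H$, this and (i) imply $\eta=0$, a contradiction.
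\end{proof}

\subsection{The proof of Theorem~\ref{T:fixed}}
The case $k=1$ is contained in Theorem~\ref{T:two}, so let $k\ge2$. By continuity we may assume that all bodies are full-dimensional. Put $K=(K_1,\dots,K_k)$ and $L=(K_{k+1},\dots,K_d)$, and let $y$ be the form of Example~\ref{Ex:form}.

All entries of $y$ are positive. Hence the quotient in the definition of $\capa(y)$ tends to infinity at the boundary of the simplex of probability vectors, and there is a minimizer $z$. After replacing each $K_i$ with $cz_iK_i$, for a suitable $c>0$, we may assume that $y\in\cN_k$. Then
$$\V(K,L)=y_*=1+\sigma\quad\text{for some }\sigma\ge0.$$

Let $A$ be the tuple given by Proposition~\ref{P:choice} for the rescaled bodies. Let $p$ be the probability vector such that $K_i$ occurs $dp_i$ times in $A$. By Lemma~\ref{L:bounds}(a),
\begin{equation}\label{e:sum}
\sum_{j_1,\dots,j_k\in[d]}\V(A_{j_1},\dots,A_{j_k},L)=d^k\,y(p[k])\le d^k.
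\end{equation}
The sum has $N:=k!\binom dk$ terms with pairwise distinct indices. By Proposition~\ref{P:choice}, they add up to at least $k!\V(-K,L)$. The other $d^k-N$ terms are non-negative, and so
$$\V(-K,L)\le\frac{d^k}{k!}\le\frac{d^k}{k!}\V(K,L).$$
This is the second statement of the theorem.

For the first statement, note that each of these other terms is an entry of $y$. By Proposition~\ref{P:stab}, it is at least $1-C_k\sigma$. Thus \eqref{e:sum} yields
$$k!\V(-K,L)\le d^k-(d^k-N)(1-C_k\sigma)=N+C_k(d^k-N)\,\sigma.$$
The constant $C_k$ does not depend on $d$, and $N/d^k\to1$ as $d\to\infty$. Hence there is $d_0(k)$ such that $C_k(d^k-N)\le N$ for all $d\ge d_0(k)$. For these $d$ we obtain
$$\V(-K,L)\le\frac N{k!}(1+\sigma)=\binom dk\V(K,L),$$
as required.\qed

\begin{rem}
We obtained $C_k$ by compactness, so the proof gives no explicit value of $d_0(k)$.
\end{rem}

\section{Application to Algebraic and Tropical Geometry}

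We now restate our results in terms of intersection numbers. Let $f_1,\dots,f_d$ be Laurent polynomials in $d$ variables with Newton polytopes $P_1,\dots,P_d$. Let $I(f_1,\dots,f_d)$ be the number of their isolated common zeros in $(\C\setminus\{0\})^d$, counting multiplicities. By the Bernstein-Khovanskii-Kushnirenko theorem \cite{Ber75}, this number is at most $\MV(P_1,\dots,P_d)$, with equality for generic coefficients.

Put $\bar f(x_1,\dots,x_d)=f(x_1^{-1},\dots,x_d^{-1})$. If $f$ has Newton polytope $P$, then $\bar f$ and $f\bar f$ have Newton polytopes $-P$ and $DP$. Theorems~\ref{T:two}, \ref{T:all}, and~\ref{T:fixed} therefore give the following bounds, in which the constants do not depend on the supports.

\begin{cor}\label{C:BKK}
Let $f_1,\dots,f_d$ be generic Laurent polynomials with arbitrary given supports, and put $I=I(f_1,\dots,f_d)$. Then, for $1\le k\le d$,
$$I(\bar f_1,\dots,\bar f_k,f_{k+1},\dots,f_d)\le\frac{d^k}{k!}\,I.$$
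The constant can be replaced with $\binom dk$ if $k\le2$, or $k\ge d-2$, or $d\ge d_0(k)$. Furthermore, $I(f_1\bar f_1,\dots,f_d\bar f_d)$ is at most $\binom{2d}dI$ for $d\le5$, and at most $\frac5{16}4^dI$ for all $d\ge3$.
\end{cor}

The stable intersection number of $d$ tropical hypersurfaces in $\R^d$ is also the normalized mixed volume of their Newton polytopes \cite[Sec 4.6]{MS15}. Hence the same constants bound the growth of this number when $k$ of the hypersurfaces are reflected in a point, or when each is replaced by its union with its reflection.

\begin{ex}
Let $d=4$. By Corollary~\ref{C:BKK}, inverting the variables in two equations of a generic system multiplies the number of solutions by at most $6$, whatever the four supports are. The inclusion $-K\subseteq4K$ would only give the factor $16$. Four generic affine-linear equations have one common solution, and after the inversion they have six, by Example~\ref{Ex:simplex}. So the factor $6$ is attained.
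\end{ex}

\end{document}
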